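\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repA}{Theorem \ref{thm:finite}}
\newtheorem*{repB}{Theorems \ref{thm:structure} and \ref{thm:notwgst}}
\newtheorem*{repC}{Theorem \ref{thm:connected}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\op}{{\rm op}}
\newcommand{\ot}{\otimes}
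\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Z}{\mathscr{Z}}

\begin{document}

\title{On finite quantum groups of Hamiltonian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=H(2n;\underline{1})^{(2)}$ be a restricted simple Hamiltonian Lie
algebra over an algebraically closed field of characteristic $p\ge 5$, with
$(p,n)\ne(5,1)$. We deform $u(\g)$ into a pointed factorizable ribbon Hopf
algebra of dimension $p^{p^{2n}-2}$. Its representations form a modular tensor
category with no proper nontrivial tensor subcategories, which is not Morita
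equivalent to any iterated extension of $\Vect$ by finite group schemes.
Hence the theorem that integral complex fusion categories of prime power
dimension are group-theoretical does not carry over to group
scheme-theoretical categories in characteristic $p$. We deduce that it fails
even for unipotent tensor categories and connected Hopf algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper constructs finite tensor categories in characteristic $p$ whose
dimension is a power of $p$, but which cannot be assembled from finite group
schemes. They come from a family of finite quantum groups attached to the
simple Hamiltonian Lie algebras. Our ground field $k$ is algebraically closed
of characteristic $p\ge5$, and the dimension of a category always means its
Frobenius--Perron dimension.

A fusion category is group-theoretical if it is Morita equivalent to
$\Vect_\Gamma^\omega$ for a finite group $\Gamma$ and a $3$-cocycle $\omega$.
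A basic classification theorem of Drinfeld, Gelaki, Nikshych and Ostrik says
that in prime power dimension there are no other integral examples.

\begin{theorem}[\cite{DGNO}]\label{thm:dgno}
Every integral fusion category over $\mathbb{C}$ of prime power dimension is
group-theoretical. \qed
\end{theorem}

Gelaki \cite{G1} obtained the corresponding class in characteristic $p$ by
allowing $\Gamma$ to be a finite group scheme. Thus a \emph{group
scheme-theoretical} category is one that is Morita equivalent to some
$\Coh(\Gamma,\omega)$. For $\omega=1$, Gelaki and Sanmarco \cite{GSa} studied
the simple and projective objects of these categories, of their module
categories and of their centers. The recognition criterion behind Theorem
\ref{thm:dgno} also remains valid.

\begin{theorem}[{\cite[Theorem 1.1]{G2}}]
A nondegenerate braided finite tensor category over $k$ that has a Tannakian
Lagrangian subcategory $\Rep(\Gamma)$ is braided equivalent to
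$\Z(\Coh(\Gamma,\omega))$ for some $\omega$. \qed
\end{theorem}

It is then natural to ask whether finite group schemes account for all
integral finite tensor categories over $k$ of dimension a power of $p$, at
least if iterated extensions are allowed. We call the categories obtained in
this way \emph{weakly group scheme-theoretical} (Definition \ref{def:wgst}).
The question is of particular interest for \emph{unipotent} categories, those
with a unique simple object \cite[\S6]{EG}. These include the comodule
categories of finite dimensional connected Hopf algebras, whose classification
has been pursued in small dimensions \cite{W,NWW}.

There are reasons to expect a positive answer. The small quantum groups at a
$p$-th root of unity are not available, since $k$ has no such root except $1$.
Moreover, Yadav, Wang and Zhang \cite{YWZ} showed that a unipotent modular
category of dimension at least $p^2$ always contains a symmetric copy of
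$\Rep(\alpha_p)$. We prove that the answer is nevertheless negative.

Fix $n\ge1$ with $(p,n)\ne(5,1)$, and let $\g=H(2n;\underline1)^{(2)}$. This
restricted simple Lie algebra has dimension $p^{2n}-2$ and carries a
nondegenerate invariant symmetric form, whose inverse we denote by
$t\in\g\ot\g$. Section \ref{sec:prelim} collects the facts about $\g$ that we
need, including a solution $r$ of the classical Yang--Baxter equation with
$r+r_{21}=t$. Sections \ref{sec:group}--\ref{sec:kernel} prove that it has a
finite dimensional quantization.

\begin{repA}
There is a quasitriangular Hopf algebra $(u_\hbar(\g),R)$ over $k[\hbar]$,
free of rank $p^{p^{2n}-2}$, such that
$u_\hbar(\g)/(\hbar)=u(\g)$ and $R\equiv1+\hbar r \pmod{\hbar^2}$.
\end{repA}

In Section \ref{sec:structure} we study the specialization
$\Hh:=u_\hbar(\g)/(\hbar-1)$.

\begin{repB}
Let $\B:=\Rep(\Hh)$.
\begin{enumerate}
\item
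The Hopf algebra $\Hh$ is pointed, factorizable, ribbon and not semisimple.
\item
The only tensor subcategories of $\B$ are $\Vect$ and $\B$, and the only
symmetric tensor subcategory of $\Z(\B)$ is $\Vect$.
\item
The category $\B$ is not weakly group scheme-theoretical. Neither is any
finite tensor category whose center receives a braided tensor functor from
$\B$.
\end{enumerate}
\end{repB}

In Section \ref{sec:connected} we extract a unipotent example from a Borel
part of $\Hh$.

\begin{repC}
There is a finite dimensional connected Hopf algebra $\mathsf{C}$ over $k$
such that neither $\Rep(\mathsf{C})$ nor the unipotent tensor category
${\rm Corep}(\mathsf{C})$ is weakly group scheme-theoretical.
\end{repC}

Restricted enveloping algebras of Cartan type were quantized earlier by
Grunspan \cite{Gr}, Hu and Wang \cite{HW1,HW2}, and, in type $H$, by Tong, Hu
and Wang \cite{THW}. Those constructions use Drinfeld twists and start from
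skew-symmetric $r$-matrices, so for them $r+r_{21}=0$. The general
quantization theorems of Drinfeld \cite{D2} and Etingof--Kazhdan \cite{EK}
allow $r+r_{21}\neq0$, but they require characteristic $0$. In fact, the
analog of Theorem \ref{thm:finite} is false for the Lie algebras of simple
algebraic groups (Proposition \ref{prop:classical}).

The Hamiltonian case is different because $t$ has a positive degree $d$, which
is almost the top degree of $\g$. The obstruction at order $\hbar^m$ therefore
has degree $md$. For $u(\g)$ itself this does not suffice, since its cobar
cohomology contains Frobenius twisted classes of degree about $pd$. In Section
\ref{sec:group} we remove these classes by passing to a larger group scheme
$G$, which is smooth in all directions of nonnegative degree. Its obstruction
groups vanish in degrees $\ge4d$. So in Section \ref{sec:quant} we can quantize
$\Dist(G)$ using only the first term of Drinfeld's associator. In Section
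\ref{sec:kernel} we cut out $u_\hbar(\g)$ as the kernel of a quantum Frobenius
map, in analogy with Lusztig's small quantum group \cite{L}. The obstruction
to the existence of this map is $G$-equivariant, which forces it to vanish.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{EGNO} for tensor categories, \cite{Mo} for
Hopf algebras and \cite{J} for group schemes. Tensor subcategories are full
and closed under subquotients. The augmentation ideal of $A$ is denoted by
$A^+$, and the Frobenius twist of a space $M$ by $M^{(1)}$.

\subsection{Quasitriangular structures}\label{sec:qt}
We use the conventions of \cite{D2} for a quasitriangular quasi-bialgebra
$(A,\Delta,\Phi,R)$. Thus $\Phi$ satisfies the pentagon identity,
$R\Delta(a)R^{-1}=\Delta^{\op}(a)$, and the hexagon identities read
\begin{equation}\label{hex}
\begin{split}
(\Delta\ot\id)(R)&=\Phi_{312}R_{13}\Phi_{132}^{-1}R_{23}\Phi,\\
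(\id\ot\Delta)(R)&=\Phi_{231}^{-1}R_{13}\Phi_{213}R_{12}\Phi^{-1}.
\end{split}
\end{equation}
These axioms imply
\begin{equation}\label{qybe}
R_{12}\Phi_{312}R_{13}\Phi_{132}^{-1}R_{23}\Phi
=\Phi_{321}R_{23}\Phi_{231}^{-1}R_{13}\Phi_{213}R_{12}.
\end{equation}
Twisting by a normalized invertible $J\in A\ot A$ replaces $\Delta$ by
$J\Delta J^{-1}$, $R$ by $J_{21}RJ^{-1}$, and $\Phi$ by
$J_{23}(\id\ot\Delta)(J)\,\Phi\,(\Delta\ot\id)(J^{-1})J_{12}^{-1}$.

We need three facts about a finite dimensional quasitriangular Hopf algebra
$(A,R)$ over a field.

\begin{enumerate}
\item[(Q1)]
The first legs and the second legs of $R$ span Hopf subalgebras $A_+$ and
$A_-$, and there is a morphism of quasitriangular Hopf algebras $D(A_+)\to A$
\cite{R2}.
\item[(Q2)]
Let $\mathbf{u}$ be the Drinfeld element. Then
$g:=\mathbf{u}S(\mathbf{u})^{-1}$ is grouplike with ${\rm Ad}(g)=S^4$, and
$z:=\mathbf{u}S(\mathbf{u})$ is central with
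$\Delta(z)=(R_{21}R)^{-2}(z\ot z)$ \cite{D1}. If $g=\ell^2$ for a grouplike
$\ell$ with ${\rm Ad}(\ell)=S^2$, then $A$ is ribbon \cite{KR}.
\item[(Q3)]
Over $k$, if $\B=\Rep(A)$ has trivial M\"uger center, then $A$ is factorizable
and $\Z(\B)\cong\B\boxtimes\B^{\rm rev}$ as braided categories \cite{Sh}. Here
$\B^{\rm rev}$ is $\B$ with the reversed braiding.
\end{enumerate}

\subsection{Weakly group scheme-theoretical categories}
Let $\C$ be a finite tensor category and $F:\Z(\C)\to\C$ the forgetful
functor. Let $\E\subset\Z(\C)$ be a tensor subcategory with
$F(\E)\subset\Vect$. Then $\E\cong\Rep(\Gamma)$ for a finite group scheme
$\Gamma$. The objects of $\C$ at which the half-braiding of every object of
$\E$ is the flip form a tensor subcategory $\C^{\E}$. We call $\C$ a
\emph{$\Gamma$-extension} of $\C^\E$. This is the group scheme form of the
description of graded extensions in \cite[Proposition 2.9]{ENO}, and the next
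definition is modeled on that paper.

\begin{definition}\label{def:wgst}
A finite tensor category is \emph{weakly group scheme-theoretical} if it is
Morita equivalent to the last term of a chain
$\Vect=\C_0\subset\C_1\subset\dots\subset\C_s$ in which each $\C_i$ is an
extension of $\C_{i-1}$ by a finite group scheme.
\end{definition}

The canonical copy of $\Rep(\Gamma)$ in the center exhibits
$\Coh(\Gamma,\omega)$ as a $\Gamma$-extension of $\Vect$. So group
scheme-theoretical categories satisfy the definition with $s=1$.

\subsection{The Hamiltonian Lie algebra}\label{sec:lie}
Consider the Poisson algebra
\begin{gather*}
B:=k[x_1,\dots,x_n,y_1,\dots,y_n]/(x_i^p,y_i^p),\\
\{f,g\}:=\sum_i(\partial_{x_i}f\,\partial_{y_i}g-\partial_{y_i}f\,\partial_{x_i}g).
\end{gather*}
Let $\m$ be its maximal ideal, and let $\int f$ be the coefficient in $f$ of
the top monomial $\prod_i(x_iy_i)^{p-1}$. Then $\{B,B\}=\Ker\int$. Set
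$$\lf:=B/k,\qquad \g:=\{B,B\}/k\subset\lf,\qquad d:=2n(p-1)-4.$$
We identify $f\in\lf$ with the vector field $\{f,-\}$. Our assumptions on $p$
and $n$ imply that
\begin{equation}\label{num}
d\text{ is even},\quad d\ge8,\quad d>p,\quad d\nmid 2p,\quad d\nmid 2p-2.
\end{equation}
Indeed, either $n=1$, $p\ge7$ and $d=2p-6$, or $n\ge2$ and $d\ge4p-8>2p$.

We use two $\mathbb{Z}$-gradings of the Lie algebra $\lf$. The monomial
$x^ay^b$ has \emph{degree} $|a|+|b|-2$ and \emph{weight}
$\sum_i(a_i-b_i)p^{i-1}$. Subscripts on $\g$ and $\lf$ refer to the degree, so
$$\g=\g_{-1}\oplus\dots\oplus\g_{d+1},\qquad \lf=\g\oplus\lf_{d+2},$$
where $\g_0=\mathfrak{sp}_{2n}$ and $\g_{-1}$ is its standard module. The
weight zero part of $\lf$ is spanned by monomials in the $x_iy_i$, so it is
abelian.

The form $(f,g):=\int fg$ on $\g$ is symmetric, invariant and nondegenerate.
It pairs $\g_i$ with $\g_{d-i}$. Its inverse $t\in\g\ot\g$ has degree $d$ and
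weight $0$.

We quote two results from \cite[\S4.2 and Theorem 7.1.2]{St}. First, $\g$ is a
simple restricted Lie algebra. Second, ${\rm Der}(\g)/{\rm ad}(\g)$ is spanned
by the degree derivation, the fields $x_i^{p-1}\partial_{y_i}$ and
$y_i^{p-1}\partial_{x_i}$, and $\lf_{d+2}$. These have degrees $0$, $p-2$ and
$d+2$.

\begin{lemma}\label{lem:lie}
The Lie algebra $\g$ has the following properties.
\begin{enumerate}
\item
Its centralizer in $\lf$ is zero.
\item
As a $\g_{\ge0}$-module, $\g$ is generated by any nonzero element of
$\g_{-1}$. Every nonzero graded submodule has a nonzero component of degree
$d+1$.
\item
A nonzero homogeneous $\g_{\ge0}$-linear map $\varphi:\g\to\g$ of positive
degree has degree $d+2$.
\item
The homology ${\rm H}_2(\g,k)$ lives in degrees $d$, $d-p+2$ and $-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centralizer of $\g_{-1}$ in $\lf$ is $\g_{-1}$, which has no nonzero
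$\g_0$-invariants.

(2) The $\g_0$-module $\g_{-1}$ is irreducible. By simplicity and the PBW
theorem, $\g=U(\g)\g_{-1}=U(\g_{\ge0})\g_{-1}$. If $M\ne0$ is a graded
submodule, then $M^\perp$ is a proper submodule. So it does not contain
$\g_{-1}$, which means that $M_{d+1}\ne0$.

(3) By (2), $f:=\varphi(x_1)$ is nonzero. It is a homogeneous polynomial that
is not linear, and $\{x_1y_1,f\}=-f$ and $\{x_1^2,f\}=0$. The first relation
says that $a_1-b_1\equiv1\pmod p$ for every monomial $x^ay^b$ of $f$. The
second says that $b_1=0$ or $a_1=p-1$. Hence
$$f=x_1f_0+x_1^{p-1}y_1^{p-2}f_1,$$
where $f_0,f_1$ do not involve $x_1,y_1$. If $w$ is one of the other
variables, then $x_1w$ commutes with $x_1$, so
$$0=\{x_1w,f\}=x_1^2\{w,f_0\}-2x_1^{p-1}y_1^{p-3}wf_1.$$
Thus $f_0$ is constant, and $f_1$ is a multiple of the top monomial in the
other variables. Since $f$ is not linear, $f\in\g_{d+1}$.

(4) A $2$-cocycle on $\g$ supported in degree $e$ has the form $(Df,g)$ for a
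derivation $D$ of degree $d-e$. It is a coboundary if $D$ is inner.
\end{proof}

\subsection{The classical $r$-matrix}
For a two-fold tensor $X$, let $X^{(a)}$ be the component whose first leg has
weight $a$. Put $\theta(a)=1,\frac12,0$ for $a>0$, $a=0$, $a<0$ respectively,
and define
$$r:=\sum_a\theta(a)\,t^{(a)}.$$
This is the usual $r$-matrix of a triangular decomposition; see \cite{LS} for
the analogous case of Poisson superalgebras.

\begin{lemma}\label{lem:cybe}
We have $r+r_{21}=t$ and
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.$$
\end{lemma}

\begin{proof}
The first claim holds since $\theta(a)+\theta(-a)=1$. By invariance of $t$,
the tensor $Z:=[t_{12},t_{13}]=-[t_{12},t_{23}]=[t_{13},t_{23}]$ is
antisymmetric. In weights $(a,b,c)$ with $a+b+c=0$, the left side of the second
claim is the component of $Z$ multiplied by
\begin{multline*}
\theta(-b)\theta(-c)-\theta(a)\theta(-c)+\theta(a)\theta(b)\\
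=\theta(a)\theta(b)\theta(c)+\theta(-a)\theta(-b)\theta(-c).
\end{multline*}
This vanishes unless $a=b=c=0$. In that case the component of $Z$ vanishes,
because the weight zero part of $\g$ is abelian.
\end{proof}

\section{The Hamiltonian group scheme}\label{sec:group}

\subsection{The group scheme $G$}
Let $\Omega^1$ be the module of differentials of $B$, which is free on
$\dd x_i,\dd y_i$, and let $\lambda:=\sum_ix_i\dd y_i$. Define
$G\subset{\rm Aut}(B)$ to be the scheme-theoretic stabilizer of the class of
$\lambda$ in $\Omega^1/\dd B$. This is the group of restricted symplectic
automorphisms used by Bezrukavnikov and Kaledin \cite{BK}; see also \cite{BV}.
It contains the group $V=\alpha_p^{2n}$ of translations. Let $P\subset G$ be
the stabilizer of $\m$.

For a vector field $\xi$ we have $L_\xi\lambda\equiv\iota_\xi\dd\lambda$
modulo $\dd B$. Hence $\Lie(G)=\lf$ and $\Lie(P)=\lf_{\ge0}$. The degree and
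the weight come from two actions of $\mathbb{G}_m$ on $B$, the first by
dilations. Both normalize $G$, $V$ and $P$, so all spaces attached to these
groups below are graded by degree and weight.

\begin{lemma}\label{lem:group}
In this notation:
\begin{enumerate}
\item
Multiplication $V\times P\to G$ is an isomorphism of schemes, and $P$ is
smooth.
\item
The adjoint action of $G$ preserves $\g$ and fixes $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over any commutative $k$-algebra, an automorphism of $B$ is uniquely the
product of a translation and an automorphism preserving $\m$. This gives the
first claim. The stabilizer ${\rm Aut}_0$ of $\m$ in ${\rm Aut}(B)$ is an open
subscheme of the affine space $\m^{2n}$, with Lie algebra
$\m\,{\rm Der}(B)$. The differential at $1$ of the orbit map
${\rm Aut}_0\to\Omega^1/\dd B$ is surjective, since
$\m\Omega^1+\dd B=\Omega^1$. So its fiber $P$ is smooth.

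(2) The group $G$ fixes $\dd\lambda$, so it preserves the bracket and
$\{B,B\}$. It therefore multiplies $\int$ by a character, which is invariant
under conjugation by dilations. Dilations contract $V$ to $1$. In the opposite
direction they contract $P$ to its linear part ${\rm Sp}_{2n}$, which has no
nontrivial characters. Thus $G$ preserves $\int$, and hence the form on $\g$.
\end{proof}

\subsection{Degree bounds for cohomology}
Let $U:=\Dist(G)$ be the algebra of distributions at $1$. It is a connected
cocommutative Hopf algebra, whose coproduct we denote by $\Delta_0$ and whose
space of primitive elements is $\lf$. Its cobar complex has terms
$(U^+)^{\ot j}$, $j\ge1$, and differential
$$\partial X=1\ot X+\sum_{s=1}^j(-1)^s(\Delta_0)_s(X)+(-1)^{j+1}X\ot1,$$
where $(\Delta_0)_s$ acts on the $s$-th leg. The cohomology groups $E^j$ of
this complex are $U$-modules under the adjoint action. We write $\Alt$ for the
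signed sum over all permutations of the legs of a tensor.

\begin{lemma}\label{lem:bounds}
We have the following bounds.
\begin{enumerate}
\item
The space $E^j$ is finite dimensional and lives in degrees $\le j(d+2)$.
\item
A cobar $3$-cocycle $\phi$ of degree $\ge2d$ with $\Alt(\phi)=0$ is a
coboundary.
\item
Let $M$ be a finite dimensional graded $U$-module living in degrees $\le b$.
For homogeneous cochains raising the degree by $e$, the spaces
$${\rm Z}^1(U,M),\qquad {\rm H}^2(U,M),\qquad {\rm H}^3(U,M)$$
vanish when $e>b+1$, $e>b+p$ and $e>b+p+1$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose homogeneous local coordinates on $P$ at $1$. By Lemma
\ref{lem:group}(1), the coalgebra $U$ is a tensor product of divided power
coalgebras, one for each basis vector of $\lf_{\ge0}$, and of $2n$ copies of
$(k[v]/(v^p))^*$. The K\"unneth formula gives an isomorphism of graded spaces
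$$E^j\cong\bigoplus_{a+2c=j}\Lambda^a(\lf)\ot S^c\big(\lf_{-1}^{(1)}\big),$$
where $\lf_{-1}^{(1)}$ has degree $-p$.

(2) In degrees $\ge2d$ only $\Lambda^3(\lf)$ contributes to $E^3$. So $\phi$
is cohomologous to an antisymmetric tensor in $\lf^{\ot3}$. The operator
$\Alt$ kills coboundaries and multiplies antisymmetric tensors by $6$.

(3) We use May's filtration argument \cite{Ma}. The cochains of degree $e$ are
dual to the degree $-e$ part of the bar complex $M^*\ot(U^+)^{\ot i}$. Filter
this complex by the order of distributions. The filtration is exhaustive and
bounded below, and the associated graded complex has homology
$M^*\ot\Tor_i^{\gr\,U}(k,k)$.

The algebra $\gr\,U$ is commutative \cite[I.7.7]{J}, so it equals
$\Dist(V)\ot\gr\,\Dist(P)$. The second factor has nonnegative degrees. The
first is a polynomial algebra on generators of degree $-1$, modulo their
$p$-th powers. Hence $\Tor_i^{\gr\,U}(k,k)$ lives in degrees at least $-1$,
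$-p$, $-p-1$ for $i=1,2,3$, respectively. This gives the bounds for
${\rm H}^1$, ${\rm H}^2$ and ${\rm H}^3$. Finally, there are no nonzero
$1$-coboundaries of degree $e>b$.
\end{proof}

\subsection{The Frobenius quotient}\label{sec:quotient}
Let $K\subset G$ be the subgroup scheme of height one with Lie algebra $\g$.
It contains $V$, and it is normal by Lemma \ref{lem:group}(2). Set
\begin{gather*}
u:=u(\g)=\Dist(K),\qquad I:=Uu^+=u^+U,\\
Q:=U/I=\Dist(G/K),\qquad \n:=\Lie(G/K).
\end{gather*}
Thus $\n$ is the space of primitive elements of $Q$. Since $\g=[\g,\g]$, we
have $(u^+)^2=u^+$ and $I^2=I$. The algebra $U$ is free over $u$ on both sides
\cite{R1}.

Let $\pi_0:U\to Q$ be the projection. Fix a linear retraction $\sigma:U\to u$
that preserves both gradings. Then
\begin{equation}\label{cofree}
(\pi_0\ot\sigma)\Delta_0:U\xrightarrow{\cong}Q\ot u.
\end{equation}
Indeed, $G\to G/K$ is finite and flat, so the completed local ring $U^*$ is
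free over $Q^*$. Any lift of a basis of the fiber $u^*$ is a basis, and this
statement is dual to (\ref{cofree}).

The group $G$ acts by conjugation on $\n$ and on
$$T:=\Tor_2^u(k,k)=\Ker(u^+\ot_uu^+\to u^+).$$

\begin{proposition}\label{prop:nomaps}
For $m\ge1$, every $U$-linear map $c:T\to\n$ of degree $md$ is zero.
\end{proposition}

\begin{proof}
We first describe $\n$, using $G/K=P/(P\cap K)$. The group $P\cap K$ has
height one and Lie algebra $\g_{\ge0}$. So we can choose homogeneous local
coordinates $z_0,\dots,z_s$ on $P$, with $z_0$ dual to $\lf_{d+2}$, in which
its ideal is $(z_0,z_1^p,\dots,z_s^p)$. By flatness, these generators give a
basis of the cotangent space of $P/(P\cap K)$. Hence the Frobenius map
$P/(P\cap K)\to P^{(1)}$ induces an exact sequence of graded $P$-modules
\begin{equation}\label{nseq}
0\to\lf/\g\to\n\to\g_{\ge0}^{(1)}\to0.
\end{equation}

Next, the kernel of $U(\g)\to u$ is generated by the central elements
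$f^p-f^{[p]}$, $f\in\g$. The five-term exact sequence of this surjection,
together with ${\rm H}_1(\g,k)=0$, gives an exact sequence of graded
$P$-modules
$${\rm H}_2(\g,k)\to T\to\g^{(1)}\to0.$$
Let $T'\subset T$ be the image of the first map.

The Frobenius twist multiplies degrees by $p$. As $P$ is smooth, the map
$\Dist(P)\to\Dist(P^{(1)})$ is surjective. Therefore $\Dist(P)$-submodules and
endomorphisms of $\g^{(1)}$ are the twists of $\Dist(P)$-submodules and
endomorphisms of $\g$, and Lemma \ref{lem:lie} applies to them.

Suppose that $c(T')\neq0$. By (\ref{nseq}) and Lemma \ref{lem:lie}(2), it has
a nonzero component of degree $d+2$ or $p(d+1)$. By Lemma \ref{lem:lie}(4), its
degrees are congruent to $0$, $2-p$ or $-2$ modulo $d$. So $d$ divides one of
$2$, $4$, $p$, $p+2$, $2p-2$. This contradicts (\ref{num}). Hence $c$ factors
through $\g^{(1)}$.

The composite $\g^{(1)}\to\n\to\g^{(1)}_{\ge0}$ has degree $md$. If it were
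nonzero, Lemma \ref{lem:lie}(3) would give $md=p(d+2)$. Then $d\mid 2p$, again
contradicting (\ref{num}). So $c$ takes values in the line $\lf/\g$. Its kernel
then meets $\g_{-1}^{(1)}$ nontrivially, and $c=0$ by Lemma \ref{lem:lie}(2).
\end{proof}

\section{Quantization of the algebra of distributions}\label{sec:quant}

We give $\hbar$ degree $-d$ and weight $0$. A tensor or a linear map depending
on $\hbar$ is called \emph{homogeneous} if its coefficient of $\hbar^m$ has
degree $md$ and weight $0$ for all $m$. All deformations below keep the unit
and counit fixed. All $R$-matrices, associators and twists are normalized, and
tensor products over $k[[\hbar]]$ are completed. Whenever we solve a linear
equation with homogeneous data, we choose a homogeneous solution.

\subsection{The first three orders}
Here we follow Drinfeld's method \cite{D2}. Only the denominators $2$ and $3$
occur modulo $\hbar^4$.

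\begin{proposition}\label{prop:low}
The bialgebra $U$ has a homogeneous quasitriangular deformation over
$k[\hbar]/(\hbar^4)$ with $R\equiv e^{\hbar r}\pmod{\hbar^3}$.
\end{proposition}

\begin{proof}
We work modulo $\hbar^4$. Consider
$$\Delta=\Delta_0,\qquad \Phi=1+\frac{\hbar^2}{24}[t_{12},t_{23}],\qquad
R=e^{\hbar t/2}.$$
The tensors $\Phi$ and $R$ are $U$-invariant by Lemma \ref{lem:group}(2). The
pentagon identity holds because the legs of $[t_{12},t_{23}]$ are primitive.
If $a,b$ are divisible by $\hbar$ and $w=-\frac16[a,b]$, the
Campbell--Hausdorff formula gives
\begin{align*}
\log(e^we^ae^we^be^w)&=a+b+\tfrac12[a,b]+\tfrac1{12}\big([a,[a,b]]+[[a,b],b]\big)\\
&\qquad+3w+\tfrac12\big([a,w]+[w,b]\big)=a+b.
\end{align*}
Take $a=\hbar t_{13}/2$, and $b=\hbar t_{23}/2$ or $b=\hbar t_{12}/2$. Since
$[t_{12},t_{23}]$ is antisymmetric, we obtain the two identities (\ref{hex}).
So we have a quasitriangular quasi-bialgebra, and it remains to remove $\Phi$
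by twisting.

Let $\rho:=r-t/2$, so that $\rho_{21}=-\rho$, and twist by $e^{-\hbar\rho/2}$.
Modulo $\hbar^3$, the new $R$-matrix is
$e^{\hbar\rho/2}e^{\hbar t/2}e^{\hbar\rho/2}\equiv e^{\hbar r}$, and the new
associator is $1+\hbar^2\phi$, where
$$\phi=\tfrac1{24}[t_{12},t_{23}]
+\tfrac18\big([\rho_{23},\rho_{12}+\rho_{13}]-[\rho_{12},\rho_{13}+\rho_{23}]\big).$$
Note that $\phi_{321}=-\phi$.

We claim that any $R$ congruent to $e^{\hbar r}$ modulo $\hbar^3$ satisfies
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ modulo $\hbar^4$. The coefficient of
$\hbar^3$ in $R$ contributes equally to the two sides, so we may take
$R=e^{\hbar r}$. If the left side is $e^{W(\hbar)}$, then the right side is
$e^{-W(-\hbar)}$. The coefficient of $\hbar^2$ in $W$ vanishes by Lemma
\ref{lem:cybe}. So $W$ is odd, which proves the claim.

Now suppose that $R\equiv e^{\hbar r}\pmod{\hbar^3}$ and
$\Phi\equiv1+\hbar^m\phi\pmod{\hbar^{m+1}}$, with $m=2$ or $3$. The pentagon
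identity says that $\partial\phi=0$. The claim and (\ref{qybe}) give
$\Alt(\phi)=0$. By Lemma \ref{lem:bounds}(2), $\phi=-\partial X$ for some $X$.
Twisting by $1+\hbar^mX$ makes $\Phi$ trivial modulo $\hbar^{m+1}$.

For $m=2$ we can take $X$ symmetric, because $\phi_{321}=-\phi$ and
$\partial(X_{21})=-(\partial X)_{321}$. Thus neither twist changes $R$ modulo
$\hbar^3$. After both of them, $\Phi=1$.
\end{proof}

\subsection{The higher orders}

\begin{theorem}\label{thm:big}
There is a homogeneous quasitriangular bialgebra structure on
$\U:=U[[\hbar]]$ that deforms $U$ and satisfies
$R\equiv e^{\hbar r}\pmod{\hbar^3}$.
\end{theorem}

\begin{proof}
We extend the structure of Proposition \ref{prop:low} order by order.

\emph{Step 1: the bialgebra.} Suppose the product and coproduct are given
modulo $\hbar^m$, with $m\ge4$. Consider the normalized Gerstenhaber--Schack
double complex \cite{GSc}
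$$C^{i,j}=\Hom\big((U^+)^{\ot i},(U^+)^{\ot j}\big),\qquad i,j\ge1.$$
At order $\hbar^m$, the errors in associativity, in multiplicativity of the
coproduct and in coassociativity form a total cocycle of degree $md$ in
$C^{3,1}\oplus C^{2,2}\oplus C^{1,3}$. The structure extends modulo
$\hbar^{m+1}$ if this cocycle is a coboundary.

Write a cochain $f\in C^{i,j}$ in the form
$$f(a^1,\dots,a^i)=\widetilde f(a^1_1,\dots,a^i_1)\,
\Delta_0^{(j)}(a^1_2\cdots a^i_2),$$
where $\Delta_0^{(j)}:U\to U^{\ot j}$ is the iterated coproduct. Since $U$ is
cocommutative, the two differentials act on $\widetilde f$ as the cobar
differential $\partial$ on its values and as the differential computing
${\rm H}^*(U,(U^+)^{\ot j})$ for the adjoint action. Taking
$\partial$-cohomology first, we see that the obstruction group is filtered by
subquotients of
$${\rm H}^3(U,E^1),\qquad {\rm H}^2(U,E^2),\qquad {\rm Z}^1(U,E^3).$$
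By Lemma \ref{lem:bounds}, these vanish in degrees above $d+p+3$, $2d+p+4$ and
$3d+7$, respectively. All three numbers are less than $4d$ by (\ref{num}). So
the bialgebra structure extends to all orders. We denote its coproduct by
$\Delta$.

\emph{Step 2: the hexagon identities.} Suppose $R$ is an $R$-matrix modulo
$\hbar^m$, with $m\ge4$, and choose a homogeneous lift modulo $\hbar^{m+1}$.
Define $\alpha,\alpha'\in(U^+)^{\ot3}$ by
$$(\Delta\ot\id)(R)=R_{13}R_{23}+\hbar^m\alpha,\qquad
(\id\ot\Delta)(R)=R_{13}R_{12}+\hbar^m\alpha'.$$
Regard them as elements of bidegrees $(2,1)$ and $(1,2)$ in the tensor square
of the cobar complex. Coassociativity gives $(\partial\ot\id)\alpha=0$ and
$(\id\ot\partial)\alpha'=0$. Computing $(\Delta\ot\Delta)(R)$ in two ways, and
using that $R_{13}$ commutes with $R_{24}$, we get
$(\id\ot\partial)\alpha=(\partial\ot\id)\alpha'$.

So $(\alpha,\alpha')$ defines a class of degree $md$ in
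$(E^2\ot E^1)\oplus(E^1\ot E^2)$. It vanishes because $3d+6<4d$. Thus
$\alpha=(\partial\ot\id)X$ and $\alpha'=(\id\ot\partial)X$ for some
$X\in U^+\ot U^+$. After we add $\hbar^mX$ to $R$, both hexagon identities hold
modulo $\hbar^{m+1}$.

\emph{Step 3: quasi-cocommutativity.} Define $\gamma:U\to U\ot U$ by
$$R\Delta(a)R^{-1}\equiv\Delta^{\op}(a)+\hbar^m\gamma(a_1)\Delta_0(a_2)
\pmod{\hbar^{m+1}}.$$
Both $R\Delta R^{-1}$ and $\Delta^{\op}$ are algebra maps, so $\gamma$ is a
$1$-cocycle for the adjoint action. Conjugate $(\Delta\ot\id)\Delta(a)$ by each
side of $(\Delta\ot\id)(R)=R_{13}R_{23}$. Comparing the coefficients of
$\hbar^m$ gives
$$(\Delta_0\ot\id)\gamma(a)=\gamma(a)_{13}+\gamma(a)_{23}.$$
The other hexagon identity shows in the same way that the second leg of
$\gamma(a)$ is primitive. Hence $\gamma\in{\rm Z}^1(U,\lf\ot\lf)$. Its degree
is $md>2d+5$, so $\gamma=0$ by Lemma \ref{lem:bounds}(3). Thus $R$ is an
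$R$-matrix modulo $\hbar^{m+1}$.
\end{proof}

\subsection{The triangular form of $R$}

\begin{proposition}\label{prop:shape}
We have $R^{(a)}=0$ for $a<0$. The tensor $R^\circ:=R^{(0)}$ satisfies both
hexagon identities and is symmetric.
\end{proposition}

\begin{proof}
These statements hold modulo $\hbar^3$, where $R=e^{\hbar r}$ and
$R^\circ=e^{\hbar t^{(0)}/2}$. For $m\ge3$, the space $\lf\ot\lf$ vanishes in
degree $md$, since $2d+4<3d$. It therefore suffices to show that the first
error term has primitive legs.

Suppose that $R^{(a)}\equiv\hbar^mX_a\pmod{\hbar^{m+1}}$ for all $a<0$. In the
identity
\begin{equation}\label{wthex}
(\Delta\ot\id)(R^{(a)})=\sum_{b+c=a}R^{(b)}_{13}R^{(c)}_{23}
\end{equation}
with $a<0$, one of $b,c$ is negative in each term. So
$(\Delta_0\ot\id)(X_a)=(X_a)_{13}+(X_a)_{23}$. The second leg is treated
similarly, and hence $X_a=0$. This proves the first statement. Now
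(\ref{wthex}) for $a=0$, and its analog for $\id\ot\Delta$, are the hexagon
identities for $R^\circ$.

Let $R':=R^\circ_{21}$, and suppose that $R'\equiv R^\circ+\hbar^mX$ modulo
$\hbar^{m+1}$. The second hexagon identity gives
$(\Delta\ot\id)(R')=R'_{23}R'_{13}$. Subtracting the first one for $R^\circ$,
we obtain
$$\hbar^m\big((\Delta_0\ot\id)(X)-X_{13}-X_{23}\big)
\equiv[R^\circ_{23},R^\circ_{13}]\pmod{\hbar^{m+1}}.$$
The left side is symmetric in the first two legs and the right side is
antisymmetric, so both vanish. As $X_{21}=-X$, both legs of $X$ are primitive,
and $X=0$.
\end{proof}

\section{The quantum Frobenius kernel}\label{sec:kernel}

\subsection{The quantum Frobenius map}

\begin{theorem}\label{thm:frob}
There are a homogeneous bialgebra deformation $\Q=Q[[\hbar]]$ of $Q$ and a
homogeneous bialgebra map $\pi:\U\to\Q$ that lifts $\pi_0$.
\end{theorem}

\begin{proof}
We construct by induction compatible graded bi-ideals
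$\I_m\subset\U/(\hbar^m)$, with $\I_1=I$, whose quotients are free over
$k[\hbar]/(\hbar^m)$. Then $\Q$ is the inverse limit of these quotients.

\emph{Step 1: the obstruction.} Suppose $\I_m$ is given. Put
$A:=\U/(\hbar^{m+1})$, and let $\widetilde I\subset A$ be the preimage of
$\I_m$. Freeness implies that
$\widetilde I\cap\hbar A=\hbar\widetilde I+\hbar^mA$ and
$\hbar\widetilde I\cap\hbar^mA=\hbar^mI$. So we have an exact sequence of
$U$-bimodules
\begin{equation}\label{ext}
0\to Q\xrightarrow{\ \hbar^m\ }\widetilde I/\hbar\widetilde I\to I\to0.
\end{equation}
Lifting two elements of $I$ to $\widetilde I$ and multiplying them defines a
bimodule map
$$\mu:I\ot_UI\to\widetilde I/\hbar\widetilde I.$$
It does not depend on the lifts, and it sends
$N:=\Ker(I\ot_UI\to I)$ into $Q$. Since $U$ is free over $u$, we have
$I\ot_UI=U\ot_u(u^+\ot_uu^+)$ and $N=U\ot_uT$. Let
$$c:T\to Q$$
be the restriction of $\mu$. It has degree $md$. It is $U$-linear for the
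adjoint actions, because the adjoint action of $v\in U$ sends
$a\ot b\in I\ot_UI$ to $v_1a\ot bS(v_2)$.

\emph{Step 2: the obstruction vanishes.} The construction of $\mu$ is natural
with respect to algebra maps that respect the ideals. Apply it to $A\ot A$
with the ideal $\widetilde I\ot A+A\ot\widetilde I$. This gives a map
$$c':\Tor_2^{u\ot u}(k,k)\to Q\ot Q.$$
The coproduct and the two inclusions $i_1,i_2:A\to A\ot A$ respect the ideals.
So for $\tau\in T$,
$$c'(\Delta_{0*}\tau)=\Delta_0(c(\tau)),\quad
c'(i_{1*}\tau)=c(\tau)\ot1,\quad c'(i_{2*}\tau)=1\ot c(\tau).$$
Now $\Tor_1^u(k,k)=0$, so the K\"unneth formula gives
$\Tor_2^{u\ot u}(k,k)=i_{1*}T\oplus i_{2*}T$. The counit axiom then shows that
$\Delta_{0*}=i_{1*}+i_{2*}$. Thus $c(\tau)$ is primitive, that is,
$c(T)\subset\n$. By Proposition \ref{prop:nomaps}, $c=0$.

\emph{Step 3: the next ideal.} It follows that $\mu(N)=0$. Since $I^2=I$, the
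map $\mu$ induces a graded bimodule splitting of (\ref{ext}). Let
$\I_{m+1}\subset\widetilde I$ be the preimage of its image. This is a graded
ideal of $A$ with
$$\I_{m+1}+\hbar^mA=\widetilde I,\qquad \I_{m+1}\cap\hbar^mA=\hbar^mI.$$
Hence it lifts $\I_m$, and $A':=A/\I_{m+1}$ is free over
$k[\hbar]/(\hbar^{m+1})$.

In particular, $\I_{m+1}/\hbar\I_{m+1}=I$. Since $I^2=I$ and $\hbar$ is
nilpotent, $\I_{m+1}^2=\I_{m+1}$. The algebra map
$A\xrightarrow{\Delta}A\ot A\to A'\ot A'$ sends $\I_{m+1}$ into
$\hbar^m(A'\ot A')$, an ideal with square zero. So it kills $\I_{m+1}$. The
same argument applies to the counit, so $\I_{m+1}$ is a bi-ideal.
\end{proof}

\begin{lemma}\label{lem:transparent}
We have $(\pi\ot\id)(R)=1$ and $(\id\ot\pi)(R)=1$.
\end{lemma}

\begin{proof}
Suppose that, for some $m\ge1$ and modulo $\hbar^{m+1}$,
$$(\pi\ot\id)(R)\equiv1+\hbar^m\beta,\qquad
(\pi\ot\id)(R_{21})\equiv1+\hbar^m\beta'.$$
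By the hexagon identities, $\beta,\beta'\in Q\ot\lf$. The tensor $R_{21}R$
commutes with $\Delta(\U)$. So $\beta+\beta'$ commutes with
$(\pi_0\ot\id)\Delta_0(f)=1\ot f$ for all $f\in\g$. By Lemma
\ref{lem:lie}(1), $\beta'=-\beta$.

On the other hand, Proposition \ref{prop:shape} gives $\beta^{(a)}=0$ for
$a<0$, $\beta'^{(a)}=0$ for $a>0$, and $\beta^{(0)}=\beta'^{(0)}$. As $p\ne2$,
we conclude that $\beta=\beta'=0$.
\end{proof}

\subsection{The Hopf algebra $u_\hbar(\g)$}

\begin{theorem}\label{thm:finite}
There is a quasitriangular Hopf algebra $(u_\hbar(\g),R)$ over $k[\hbar]$,
free of rank $p^{p^{2n}-2}$, such that
$u_\hbar(\g)/(\hbar)=u(\g)$ and $R\equiv1+\hbar r \pmod{\hbar^2}$. Its
structure maps are homogeneous, and $R$ satisfies Proposition
\ref{prop:shape}.
\end{theorem}

\begin{proof}
Consider the subalgebra of coinvariants
$$\mathcal{H}:=\{a\in\U\mid(\pi\ot\id)\Delta(a)=1\ot a\}.$$
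The map $(\pi\ot\sigma)\Delta:\U\to\Q\ot u[[\hbar]]$ is a homogeneous morphism
of left $\Q$-comodules. It is bijective by (\ref{cofree}), so it identifies
$\mathcal{H}$ with $1\ot u[[\hbar]]$. Thus $\mathcal{H}$ is a direct summand of
the $k[[\hbar]]$-module $\U$, and its reduction is $u\subset U$.

By coassociativity, $\Delta(\mathcal{H})\subset\mathcal{H}\ot\U$. Applying
$\pi\ot\id$ to $R\Delta(a)=\Delta^{\op}(a)R$ and using Lemma
\ref{lem:transparent}, we get $(\pi\ot\id)\Delta=(\pi\ot\id)\Delta^{\op}$. So
$\mathcal{H}$ is also the algebra of right coinvariants, and
$\Delta(\mathcal{H})\subset\U\ot\mathcal{H}$. Hence $\mathcal{H}$ is a
sub-bialgebra. The same lemma and the hexagon identities give
$$((\pi\ot\id)\Delta\ot\id)(R)=R_{23},\qquad
(\id\ot(\pi\ot\id)\Delta)(R)=R_{13},$$
which say that $R\in\mathcal{H}\ot\mathcal{H}$.

The identity map of $\mathcal{H}$ is convolution invertible modulo $\hbar$, so
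$\mathcal{H}$ has a homogeneous antipode. Finally, $u$ is finite dimensional
and $d>0$. So all homogeneous tensors and maps on $u[[\hbar]]$, including
$R^{\pm1}$, are polynomial in $\hbar$. They define the required structure on
$u_\hbar(\g):=u[\hbar]$.
\end{proof}

\subsection{The classical case}
The next result, which is not used below, shows that the choice of $\g$
matters. Its proof is the determinant argument familiar from Vafa's theorem;
compare \cite{E}.

\begin{proposition}\label{prop:classical}
Let $\mathfrak{a}$ be the Lie algebra of a simple algebraic group over $k$,
and assume that $\mathfrak{a}$ is simple. Then every quasitriangular
deformation $(A,R)$ of $(u(\mathfrak{a}),1)$ over $k[[\hbar]]$ is triangular.
\end{proposition}

\begin{proof}
Extend scalars to the algebraic closure of $k((\hbar))$, and let $X,Y$ be
finite dimensional $A$-modules. Since $X\ot A\cong A^{\dim X}$, taking
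determinants in the first hexagon identity on $X\ot A\ot Y$ gives
$\det(R|_{X\ot Y})^{\dim A}=1$. Taking determinants of
$\Delta(z)=(R_{21}R)^{-2}(z\ot z)$ on $X\ot A$ then shows that $\det(z|_X)$ is
a root of unity. As $z$ is central, its eigenvalues are roots of unity. Hence
so are those of $R_{21}R$. They lie in $k$ and $R\equiv1\pmod\hbar$, so
$R_{21}R-1$ is nilpotent.

If $R_{21}R\neq1$, the leading coefficient of $R_{21}R-1$ is therefore
nilpotent. By the quasitriangular axioms, it is a nonzero invariant element of
$\mathfrak{a}\ot\mathfrak{a}$. But such an element acts on the tensor square
of a highest root vector of $\mathfrak{a}$ by the squared length of that root,
which is nonzero.
\end{proof}

\section{The structure of $\Rep(\Hh)$}\label{sec:structure}

Set $\Hh:=u_\hbar(\g)/(\hbar-1)$ and $\B:=\Rep(\Hh)$. As a vector space,
$\Hh=u$. It is a Hopf algebra graded by weight. The subspaces $\Hh^{\ge i}$
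spanned by elements of degree at least $i$ form a finite Hopf algebra
filtration, and
$$\gr\,\Hh=u(\g),\qquad R_{21}R=1+t+(\text{terms of degree}\ge2d).$$

\subsection{Simplicity and modularity}
Let $\Hh_+$ and $\Hh_-$ be the Hopf subalgebras from (Q1). By Proposition
\ref{prop:shape}, they are graded by nonnegative and nonpositive weights,
respectively. They have the same weight zero part $\Hh_0$, spanned by the legs
of $R^\circ$. Since $R^\circ$ is symmetric, its hexagon identities give
$$(\Delta\ot\id)(R^\circ)=R^\circ_{13}R^\circ_{23}=R^\circ_{23}R^\circ_{13}.$$
Hence $\Hh_0$ is commutative and cocommutative.

\begin{theorem}\label{thm:structure}
The Hopf algebra $\Hh$ has the following properties.
\begin{enumerate}
\item
Its only Hopf ideals are $0$ and $\Ker(\varepsilon)$, so the only tensor
subcategories of $\B$ are $\Vect$ and $\B$. Its only central sub-bialgebra is
$k$.
\item
It is factorizable, ribbon and not semisimple.
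\item
It is pointed.
\item
The tensor subcategories of $\Z(\B)\cong\B\boxtimes\B^{\rm rev}$ are $\Vect$,
the two factors and $\Z(\B)$. Only the first is symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $J\subset\Hh$ is a Hopf ideal, then $\gr\,J$ is a Hopf ideal of $u(\g)$
of the same dimension. Hopf ideals of $u(\g)$ correspond to restricted ideals
of $\g$, and $\g$ is simple. Tensor subcategories of $\B$ correspond to Hopf
ideals of $\Hh$. Similarly, if $A\ne k$ is a central sub-bialgebra of $\Hh$,
then $\gr\,A$ is one of $u(\g)$. It contains a nonzero primitive element,
although $\g$ has no center.

(2) Since $t\ne0$, the category $\B$ is not symmetric. By (1), its M\"uger
center is trivial, so $\Hh$ is factorizable by (Q3).

The elements $g$ and $z$ of (Q2) lie in $1+\Hh^{\ge d}$, and $\gr\,S^2=\id$.
So $g$, $z$ and $S^2$ are unipotent. Choose a power $q$ of $p$ with $g^q=1$ and
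$S^{2q}=\id$. Then $\ell:=g^{(q+1)/2}$ satisfies $\ell^2=g$ and
${\rm Ad}(\ell)=S^2$, so $\Hh$ is ribbon. Finally, $(R_{21}R)^2\ne1$, so $z-1$
is a nonzero central nilpotent element.

(3) The coradicals of the graded coalgebras $\Hh_\pm$ lie in $\Hh_0$, which is
cocommutative. So $\Hh_\pm$ are pointed. By (2), the first legs of $R_{21}R$
span $\Hh$. Thus $\Hh=\Hh_-\Hh_+$ is a quotient of the pointed coalgebra
$\Hh_-\ot\Hh_+$.

(4) Let $J$ be a Hopf ideal of $\Hh\ot\Hh$ other than $0$ and the augmentation
ideal. Then $\gr\,J\subset u(\g\oplus\g)$ is generated by one of the two copies
of $\g$, say the first. So $1\ot\Hh$ maps isomorphically onto
$(\Hh\ot\Hh)/J$. The image of $\Hh\ot1$ is then a central sub-bialgebra, hence
is $k$ by (1). Thus $J=\Ker(\varepsilon)\ot\Hh$.
\end{proof}

\subsection{Comparison with finite group schemes}

\begin{lemma}\label{lem:central}
Let $\Psi$ be a braided tensor functor from $\B$ or $\B^{\rm rev}$ to a
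braided finite tensor category $\mathscr{D}$. Then the image of $\Psi$
centralizes every symmetric tensor subcategory $\E\subset\mathscr{D}$.
\end{lemma}

\begin{proof}
The two cases are identical, so we treat $\B$. We first recall the standard
argument that $\Psi$ is fully faithful. Let $\Psi^R$ be the right adjoint,
$A:=\Psi^R(\mathbf1)$, and $\epsilon:\Psi(A)\to\mathbf1$ the counit. We have
$A\ot X\cong\Psi^R\Psi(X)$, so an endomorphism $f$ of $A\ot X$ is determined by
$(\epsilon\ot\id)\Psi(f)$. If $f$ is the double braiding, this composite is
$\epsilon\ot\id$ by naturality. Hence $A$ lies in the M\"uger center of $\B$,
which is trivial. As $\Hom(\mathbf1,A)=k$, we get $A=\mathbf1$ and
$\Psi^R\Psi\cong\id$.

We may thus regard $\B$ as a tensor subcategory of $\mathscr{D}$
\cite[\S6.3]{EGNO}. By Theorem \ref{thm:structure}, $\B\cap\E=\Vect$. So every
morphism from an object of $\B$ to an object of $\E$ factors through a multiple
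of $\mathbf1$. By duality, for $X\in\B$ and $Y\in\E$,
$${\rm End}(X\ot Y)={\rm End}(X)\ot{\rm End}(Y).$$

Fix $Y$. The double braiding on $X\ot Y$ is natural in $X$, so it is given by
an element $\chi\in Z(\Hh)\ot{\rm End}(Y)$, where $Z(\Hh)$ is the center of the
algebra $\Hh$. The hexagon axioms and naturality express
$(\Delta\ot\id)(\chi)$ as a product of $\chi_{13}$ and $\chi_{23}$. So the
first legs of $\chi$ generate a central sub-bialgebra of $\Hh$, which is $k$ by
Theorem \ref{thm:structure}(1). Evaluating at $X=\mathbf1$ gives $\chi=1$.
\end{proof}

\begin{theorem}\label{thm:notwgst}
If $\C$ is weakly group scheme-theoretical, there is no braided tensor functor
from $\B$ or $\B^{\rm rev}$ to $\Z(\C)$. In particular, $\B$ is not weakly
group scheme-theoretical.
\end{theorem}

\begin{proof}
The center is a Morita invariant \cite[\S8.5]{EGNO}, so we may assume that
$\C=\C_s$ is the last term of a chain as in Definition \ref{def:wgst}. We use
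induction on $s$. The case $s=0$ holds because $\B$ is not symmetric.

Let $s\ge1$, and write $\C_{s-1}=\C^{\E}$. Suppose that $\Psi$ is a functor as
in the statement, and take $X$ in its image and $Y\in\E$. Since
$F(Y)\in\Vect$, the half-braiding of $X$ at $F(Y)$ is the flip. By Lemma
\ref{lem:central}, the half-braiding of $Y$ at $F(X)$ is then the flip as well.
So $F(X)\in\C_{s-1}$. Restricting half-braidings to $\C_{s-1}$, we obtain a
braided tensor functor to $\Z(\C_{s-1})$. This contradicts the induction
hypothesis.

The last statement follows from the braided embedding $\B\subset\Z(\B)$.
\end{proof}

\section{Connected Hopf algebras}\label{sec:connected}

\begin{theorem}\label{thm:connected}
There is a finite dimensional connected Hopf algebra $\mathsf{C}$ over $k$
such that neither $\Rep(\mathsf{C})$ nor the unipotent tensor category
${\rm Corep}(\mathsf{C})$ is weakly group scheme-theoretical.
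\end{theorem}

\begin{proof}
We twist $\Hh$ so as to remove the nontrivial grouplike elements from the first
legs of $R$. Since $\Hh_0$ is commutative and cocommutative, it decomposes as
$k\Gamma\ot\mathsf{L}$, where $\Gamma$ is a finite abelian group and
$\mathsf{L}$ is connected. By the Nichols--Zoeller theorem, $\Gamma$ is a
$p$-group. Let $e$ and $e'$ be the Hopf algebra projections of $\Hh_0$ onto
$k\Gamma$ and $\mathsf{L}$. Their convolution product is the identity.

The tensor $(e\ot e)(R^\circ)$ defines a Hopf algebra map
$(k\Gamma)^*\to k\Gamma$. The source is connected, so this map is trivial. The
hexagon identities for $R^\circ$ now give
$$J:=(e\ot\id)(R^\circ)=(e\ot e')(R^\circ)\in k\Gamma\ot\mathsf{L},\qquad
R^\circ J^{-1}=(e'\ot\id)(R^\circ).$$
The tensor $J$ satisfies the hexagon identities and its legs commute, so it is
a Drinfeld twist for $\Hh$.

The twisted Hopf algebra $\Hh^J$ is still graded by weight, and it contains
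$\Hh_0$ with its original coproduct. Its $R$-matrix $R^J=J_{21}RJ^{-1}$
satisfies $(R^J)^{(a)}=0$ for $a<0$, and
$$(R^J)^{(0)}=J_{21}\,(e'\ot\id)(R^\circ)\in\mathsf{L}\ot\Hh_0.$$
Let $\mathsf{C}\subset\Hh^J$ be the Hopf subalgebra spanned by the first legs
of $R^J$. It is graded by nonnegative weights, and its weight zero part lies in
$\mathsf{L}$. Therefore $\mathsf{C}$ is connected.

By (Q1), there is a morphism of quasitriangular Hopf algebras
$D(\mathsf{C})\to\Hh^J$. It induces a braided tensor functor
$$\B\cong\Rep(\Hh^J)\to\Rep(D(\mathsf{C}))\cong\Z(\Rep(\mathsf{C})).$$
By Theorem \ref{thm:notwgst}, $\Rep(\mathsf{C})$ is not weakly group
scheme-theoretical. Neither is the Morita equivalent category
${\rm Corep}(\mathsf{C})$.
\end{proof}

\begin{remark}
Our arguments do not cover $p=2,3$ or $(p,n)=(5,1)$. They also do not treat
the other simple Lie algebras of Cartan type that have an invariant form
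\cite{F}. We have not found a presentation of $\Hh$ by generators and
relations.
\end{remark}

\begin{thebibliography}{DGNO}

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin. Fedosov quantization in
positive characteristic. \emph{J. Amer. Math. Soc.} 21 (2008), 409--438.

\bibitem[BV]{BV} E. Bogdanova and V. Vologodsky. On the Bezrukavnikov--Kaledin
quantization of symplectic varieties in characteristic $p$.
\emph{Compos. Math.} 160 (2024).

\bibitem[D1]{D1} V. Drinfeld. On almost cocommutative Hopf algebras.
\emph{Leningrad Math. J.} 1 (1990), 321--342.

\bibitem[D2]{D2} V. Drinfeld. Quasi-Hopf algebras. \emph{Leningrad Math. J.} 1
(1990), 1419--1457.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik.
Group-theoretical properties of nilpotent modular categories. arXiv:0704.0195.

\bibitem[E]{E} P. Etingof. On Vafa's theorem for tensor categories.
\emph{Math. Res. Lett.} 9 (2002), 651--657.

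\bibitem[EG]{EG} P. Etingof and S. Gelaki. Finite symmetric integral tensor
categories with the Chevalley property. arXiv:1901.00528.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik.
\emph{Tensor categories}. Amer. Math. Soc., 2015.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan. Quantization of Lie bialgebras, I.
\emph{Selecta Math.} 2 (1996), 1--41.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik. Weakly
group-theoretical and solvable fusion categories. \emph{Adv. Math.} 226
(2011), 176--205.

\bibitem[F]{F} R. Farnsteiner. The associative forms of the graded Cartan type
Lie algebras. \emph{Trans. Amer. Math. Soc.} 295 (1986), 417--427.

\bibitem[G1]{G1} S. Gelaki. Module categories over affine group schemes.
arXiv:1209.1155.

\bibitem[G2]{G2} S. Gelaki. Minimal extensions of Tannakian categories in
positive characteristic. arXiv:2105.13436.

\bibitem[GSa]{GSa} S. Gelaki and G. Sanmarco. On finite group
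scheme-theoretical categories, I. arXiv:2306.10205.

\bibitem[GSc]{GSc} M. Gerstenhaber and S. D. Schack. Bialgebra cohomology,
deformations, and quantum groups. \emph{Proc. Nat. Acad. Sci. USA} 87 (1990),
478--481.

\bibitem[Gr]{Gr} C. Grunspan. Quantizations of the Witt algebra and of simple
Lie algebras in characteristic $p$. \emph{J. Algebra} 280 (2004), 145--161.

\bibitem[HW1]{HW1} N. Hu and X. Wang. Quantizations of generalized-Witt algebra
and of Jacobson--Witt algebra in the modular case. arXiv:math/0602281.

\bibitem[HW2]{HW2} N. Hu and X. Wang. Quantizations of generalized Cartan type
$S$ Lie algebras and of the special algebra $\mathbf{S}(n;\underline1)$ in the
modular case. arXiv:0902.2821.

\bibitem[J]{J} J. C. Jantzen. \emph{Representations of algebraic groups}, second
edition. Amer. Math. Soc., 2003.

\bibitem[KR]{KR} L. Kauffman and D. Radford. A necessary and sufficient
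condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf
algebra. \emph{J. Algebra} 159 (1993), 98--114.

\bibitem[LS]{LS} D. Leites and A. Shapovalov. Manin--Olshansky triples for Lie
superalgebras. \emph{J. Nonlinear Math. Phys.} 7 (2000).

\bibitem[L]{L} G. Lusztig. Quantum groups at roots of $1$.
\emph{Geom. Dedicata} 35 (1990), 89--113.

\bibitem[Ma]{Ma} J. P. May. The cohomology of restricted Lie algebras and of
Hopf algebras. \emph{J. Algebra} 3 (1966), 123--146.

\bibitem[Mo]{Mo} S. Montgomery. \emph{Hopf algebras and their actions on
rings}. Amer. Math. Soc., 1993.

\bibitem[NWW]{NWW} V. C. Nguyen, L. Wang and X. Wang. Primitive deformations of
quantum $p$-groups. arXiv:1505.02454.

\bibitem[R1]{R1} D. Radford. Pointed Hopf algebras are free over Hopf
subalgebras. \emph{J. Algebra} 45 (1977), 266--273.

\bibitem[R2]{R2} D. Radford. Minimal quasitriangular Hopf algebras.
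\emph{J. Algebra} 157 (1993), 285--315.

\bibitem[Sh]{Sh} K. Shimizu. Non-degeneracy conditions for braided finite
tensor categories. \emph{Adv. Math.} 355 (2019), 106778.

\bibitem[St]{St} H. Strade. \emph{Simple Lie algebras over fields of positive
characteristic, I. Structure theory}. De Gruyter, 2004.

\bibitem[THW]{THW} Z. Tong, N. Hu and X. Wang. Modular quantizations of Lie
algebras of Cartan type $H$ via Drinfeld twists. \emph{Contemp. Math.} 652
(2015).

\bibitem[W]{W} X. Wang. Connected Hopf algebras of dimension $p^2$.
arXiv:1208.2280.

\bibitem[YWZ]{YWZ} H. Yadav, X. Wang and Q. Zhang. Quadratic elements and Witt
classes of rank-one modular tensor categories. arXiv:2612.04962.

\end{thebibliography}

\end{document}
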